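# The log-concavity conjecture for cluster monomials of type A

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Huang and Sun conjectured that all cluster monomials of type $A_n$ have log-concave Laurent coefficients. We disprove this, and we show that even unimodality fails in every rank $n\ge 9$. We also determine the ranks in which the conjecture holds for all acyclic seeds: they are the even $n$, together with $n=1,3$. In even rank we prove log-concavity along every lattice line. That proof resembles Banfield's induction on pairs of synchronized sequences.

## 1. The problem and the results

We use the polygon model of the coefficient-free cluster algebra of type $A_n$ [FZ2]. Each diagonal $pq$ of a convex $(n+3)$-gon has a cluster variable $[pq]$, and each side has the value $1$. For $p,q,r,s$ in cyclic order, the Ptolemy relation holds:
$$[pr][qs]=[pq][rs]+[ps][qr].$$
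Seeds correspond to triangulations $T$. A *cluster monomial* is a monomial in the variables of pairwise noncrossing diagonals. It is a Laurent polynomial in the variables $x_1,\dots,x_n$ of any $T$. The seed is *acyclic* exactly when every triangle of $T$ contains a side of the polygon.

A Laurent polynomial is called *log-concave* if its coefficients satisfy $a_k^2\ge a_{k-1}a_{k+1}$ whenever one exponent $k$ varies and all the others are fixed. It is *unimodal* if all these coefficient sequences are unimodal.

**Conjecture** ([CHS, Conjecture 5.5], [C, Conjecture 5.11]; see [Fan, Conjecture 1.1]).

1. Cluster monomials of type $A_n$ are log-concave and unimodal.
2. For each cluster monomial, these properties do not depend on the initial seed.

This belongs to a broader conjecture of Okounkov type for theta bases, which is asserted for all cluster algebras of finite type [CHS, Conjecture 1.1].

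**Previous results.** Chen, Huang and Sun [CHS] proved log-concavity for single cluster variables of type $A_n$ and for all cluster monomials of type $A_2$. Chen [C] proved log-concavity and unimodality in type $A_3$. For general $n$, the October 2026 preprint [Fan] treats all cluster monomials in the fan seeds, where all diagonals of $T$ share a vertex.

**New results.** Say that a product of cluster variables *surrounds* a triangle of $T$ if, for each of the three pairs of sides of that triangle, the diagonal of some factor crosses both sides. This cannot happen in an acyclic seed.

**Theorem 1.** Let $n$ be even, let $T$ be any seed, and let $X$ be a product of cluster variables that surrounds no triangle of $T$. Write $X=\sum_m a(m)x^m$. For all $m,v\in\mathbb Z^n$, the sequence $k\mapsto a(m+kv)$ is log-concave and has no internal zeros. In particular, every cluster monomial is log-concave and unimodal in every acyclic seed of even rank.

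**Theorem 2.** For every odd $n\ge5$ there is an acyclic seed in which log-concavity fails. The ratio $a_{k-1}a_{k+1}/a_k^2$, for three consecutive positive coefficients, is unbounded over cluster monomials. For every odd $n\ge9$ there is an acyclic seed in which unimodality fails.

**Theorem 3.** For every $n\ge10$ there is a seed with the following property. For every $N\ge1$, some cluster monomial has the consecutive coefficients
$$N^3,\qquad 3N^2+3N+4,\qquad N^3$$
in a coordinate direction. For $N=5$ these are $125,\,94,\,125$.

Thus part 1 of the conjecture is false for $n=5$, $n=7$ and all $n\ge9$. Part 2 is false too, since every cluster monomial is a single monomial in its own seed. Cluster monomials are theta functions, so [CHS, Conjecture 1.1] also fails. The only ranks in which we leave the log-concavity statement undecided are $n=4,6,8$, and there only for non-acyclic seeds.

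**Method.** A sum of log-concave sequences need not be log-concave. Gross, Mansour, Tucker and Wang [GMTW] call two log-concave sequences *synchronized* if
$$a_{k-1}b_{k+1}\le a_kb_k\qquad\text{and}\qquad a_{k+1}b_{k-1}\le a_kb_k .$$
The sum of two such sequences is log-concave. Banfield [B] proved log-concavity of Alexander polynomials of two-bridge knots by carrying a relation of this kind, between a polynomial and a companion, through an additive recursion.

Our induction has a similar form, with the companions being neighbouring parallel lines in a coefficient array. This proves Theorem 1. The counterexamples come from the two places where the argument stops: summation over the kernel of the exchange matrix, and surrounded triangles.

## 2. A synchronization lemma

Let $G$ be a finite loopless directed multigraph with vertex set $V$. For $b\in\mathbb Z^V$, let $f(b)$ be the number of $\{0,1\}$-valued flows on $G$ whose net inflow at each vertex $i$ is $b_i$. Write $\delta_i$ for the unit vectors.

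**Lemma 4.** Let $x,y,p,q\in\mathbb Z^V$ satisfy $x+y=p+q$ and $p-q=\delta_i-\delta_j$, where $i=j$ is allowed. Then
$$f(x)f(y)\le f(p)f(q).$$

Equivalently, for every direction $v$, the sequences $f(p+kv)$ and $f(q+kv)$ are log-concave and synchronized.

We claim no novelty for the case $i=j$. It follows from the theorem of Csikvári and Imolay that, in an Eulerian graph, the balanced in-degree sequence has the most orientations [CI]. See also [TU] for recent work on log-concavity for totally unimodular polytopes. The last step below is the elementary inequality behind the Ahlswede–Daykin theorem, as used in [HKS].

*Proof.* Use induction on the number of arcs. If there are none, the left side vanishes unless $x=y=0$. In that case $2p=\delta_i-\delta_j$, so $p=q=0$ and equality holds.

Now suppose $G$ has an arc. If $i=j$, we may take $i$ to be any vertex, and we choose one that meets an arc. If $i\ne j$ and $i$ is isolated, the left side vanishes, because $x_i+y_i=p_i+q_i$ is odd. So we may assume that some arc meets $i$. Reversing an arc only translates $f$, so we may assume that this arc is $i\to l$.

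Let $g$ be the counting function of the graph without that arc, and put $r=\delta_l-\delta_i$. Then $f(b)=g(b)+g(b-r)$. For $\alpha,\beta\in\{0,1\}$ put
$$L_{\alpha\beta}=g(x-\alpha r)\,g(y-\beta r),\qquad R_{\alpha\beta}=g(p-\alpha r)\,g(q-\beta r).$$
We must show that $\sum L_{\alpha\beta}\le\sum R_{\alpha\beta}$.

Induction gives $L_{00}\le R_{00}$ and $L_{11}\le R_{11}$. Since $p-(q-r)=\delta_l-\delta_j$, it also gives
$$L_{01}\le R_{01},\qquad L_{10}\le R_{01}.$$
Moreover,
$$L_{01}L_{10}=L_{00}L_{11}\le R_{00}R_{11}=R_{01}R_{10}.$$
If $R_{01}=0$, then $L_{01}=L_{10}=0$ and we are done. Otherwise the inequality $(R_{01}-L_{01})(R_{01}-L_{10})\ge0$ gives
$$L_{01}+L_{10}\le R_{01}+\frac{L_{01}L_{10}}{R_{01}}\le R_{01}+R_{10}.\qquad\square$$

By the integrality theorem for network flows [S, Chapter 19], an integer vector $b$ has $f(b)>0$ exactly when it is the net inflow of a $[0,1]$-valued real flow. This is a convex condition. Hence **along every lattice line, $f$ is log-concave with no internal zeros.**

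## 3. Proof of Theorem 1

We use the standard expansion formula ([MSW, §5], together with the separation formula of [FZ4]). Let $B$ be the exchange matrix of $T$. Suppose a diagonal $\gamma\notin T$ crosses the diagonals $d_1,\dots,d_r$ of $T$, in this order. Then
$$[\gamma]=(\text{a Laurent monomial})\cdot\sum_\varepsilon x^{B\varepsilon}. \tag{1}$$
The sum runs over the *admissible* vectors $\varepsilon\in\{0,1\}^n$. These vanish outside $\{d_1,\dots,d_r\}$ and satisfy, for each $t<r$, a prescribed one of the two inequalities
$$\varepsilon_{d_t}\le\varepsilon_{d_{t+1}},\qquad \varepsilon_{d_t}\ge\varepsilon_{d_{t+1}}.$$
The arrow between $d_t$ and $d_{t+1}$ in the quiver determines which inequality applies. We will not need the rule.

Factors of $X$ that belong to $T$ only shift exponents, so we discard them. Let $c(e)$ count the ways to choose an admissible vector for each remaining factor so that the chosen vectors sum to $e$. By (1), for some $m_0\in\mathbb Z^n$,
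$$X=\sum_{e\in\mathbb Z^n}c(e)\,x^{m_0+Be}. \tag{2}$$
We will realize $c$ as a count of flows.

**Orienting the dual tree.** In each triangle of $T$, at most two pairs of sides are crossed by factors of $X$. We can therefore label its sides "in" and "out" so that each such pair has opposite labels. Exchanging the two labels in a triangle preserves this property.

The dual graph of $T$ is a tree. So we can arrange that each diagonal is "out" for one adjacent triangle and "in" for the other. This orients the dual tree, and every factor of $X$ follows a directed path in it.

**The network.** Take one vertex $h_\Delta$ for each triangle $\Delta$ of $T$. Then make the following additions for each factor $\gamma$, counted with multiplicity. Let $\Delta_0,\dots,\Delta_r$ be its directed path, where $d_t$ separates $\Delta_{t-1}$ from $\Delta_t$.

- Add a directed path $w_0\to w_1\to\dots\to w_r$. Here $w_0=h_{\Delta_0}$ and $w_r=h_{\Delta_r}$, while $w_1,\dots,w_{r-1}$ are new private vertices.
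- For $0<t<r$, add the arc $h_{\Delta_t}\to w_t$ if admissibility requires $\varepsilon_{d_t}\le\varepsilon_{d_{t+1}}$. Otherwise add the opposite arc.

Consider $\{0,1\}$-flows with zero net inflow at all private vertices. For each factor, let $\varepsilon_{d_t}$ be the flow on $w_{t-1}\to w_t$. Conservation at $w_t$ determines the flow on its third arc. That flow lies in $\{0,1\}$ exactly when the prescribed inequality holds. Thus these flows correspond bijectively to choices of one admissible vector for each factor.

If the chosen vectors sum to $e$, the net inflow at $h_\Delta$ is
$$(De)_\Delta=\sum_{d\text{ "in" for }\Delta}e_d-\sum_{d\text{ "out" for }\Delta}e_d ,$$
where $d$ runs over diagonals. The matrix $D$ is the incidence matrix of an oriented tree, so it is injective. Hence $c(e)=f(De,0)$, where $0$ is the inflow at the private vertices. By Section 2, along every lattice line $c$ is log-concave with no internal zeros.

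Finally, let $n$ be even. The exchange matrix of an oriented path on $n$ vertices has determinant $1$, and mutation preserves the determinant. So $B\in GL_n(\mathbb Z)$, and (2) gives
$$a(m+kv)=c\big(B^{-1}(m-m_0)+kB^{-1}v\big).$$
This proves the theorem. $\square$

Only the last paragraph used the parity of $n$. The conclusion therefore holds for the $F$-polynomial $\sum_e c(e)y^e$ in every rank.

## 4. Proof of Theorem 2

For odd $n$, the matrix $B$ has a kernel. A line of Laurent coefficients is then a sum of several parallel lines of $c$, and these need not be synchronized.

### 4.1. Rank five

Label the vertices of an octagon $0,\dots,7$ and take the acyclic seed
$$x_1=[17],\quad x_2=[16],\quad x_3=[26],\quad x_4=[25],\quad x_5=[24].$$
The diagonals $03$ and $47$ do not cross. For $m\ge0$, consider the cluster monomial
$$X_m=[03]\,[47]^{4m+1}.$$
For later use, give two sides the values $[01]=\sigma$ and $[34]=\tau$. In type $A_5$ itself, $\sigma=\tau=1$.

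Put
$$p=x_1x_3,\qquad q=x_5/x_3,\qquad W=x_2x_4,\qquad \beta=(1+p)(1+q)+Wq.$$
The Ptolemy relations for the quadrilaterals $1267$, $2456$, $2467$ and $1246$ give, in turn,
$$[27]=\frac{1+p}{x_2},\qquad [46]=\frac{x_3(1+q)}{x_4},\qquad [47]=\frac{\beta}{W},\qquad [14]=\frac{1+q+Wq}{x_4}.$$
Those for $0137$, $1234$ and $2347$ give
$$x_1x_5\,[03]=\sigma\tau[27]+\tau+\sigma[47]+[14].$$
So, up to a Laurent monomial factor, $X_m$ equals
$$\Big(\sigma\tau\,W(1+p)\,x_2^{-1}+(\tau W+\sigma\beta)+(1+q+Wq)\,x_2\Big)\,\beta^{4m+1}. \tag{3}$$

The monomials $p,q,W,x_2$ are multiplicatively independent. Let $a_s$ be the coefficient of $\mu x_2^s$ in (3), where
$$\mu=p^{2m+1}q^{3m+1}W^{2m+1}.$$
Then $a_{-1},a_0,a_1$ are consecutive coefficients of $X_m$ in the $x_2$-direction.

The coefficient of $W^k$ in $\beta^N$ is $\binom Nk q^k(1+p)^{N-k}(1+q)^{N-k}$. Put $K=\binom{4m+1}{2m}\binom{2m+1}{m}$. Using $\binom{2m+1}{m+1}=\binom{2m+1}{m}$ and $\binom{4m+2}{2m+1}=2\binom{4m+1}{2m}$, we obtain:

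| Polynomial | Coefficient of $\mu$ |
|---|---|
| $W(1+p)\beta^{4m+1}$ | $(2m+2)K$ |
| $W\beta^{4m+1}$ | $K$ |
| $\beta^{4m+2}$ | $2K$ |
| $(1+q)\beta^{4m+1}$ | $0$ |
| $Wq\,\beta^{4m+1}$ | $K$ |

The zero occurs because the coefficient of $W^{2m+1}$ in $\beta^{4m+1}$ has degree only $2m$ in $p$. Therefore
$$(a_{-1},a_0,a_1)=K\,\big(\sigma\tau(2m+2),\ \tau+2\sigma,\ 1\big). \tag{4}$$

For $\sigma=\tau=1$, this is $K$ times
$$(2m+2,\,3,\,1)=(2m+2,\,1,\,0)+(0,\,2,\,1).$$
Both summands are log-concave, but they are not synchronized when $m\ge1$. We have $a_{-1}a_1/a_0^2=(2m+2)/9$, which is unbounded. In particular, **the $A_5$ cluster monomial $[03][47]^{17}$ has three consecutive coefficients in the ratio $10:3:1$.**

### 4.2. Raising the rank by two

Glue a triangulated quadrilateral to a side of a triangulated polygon. That side becomes a diagonal, with variable $z$. If $z'$ is the variable of the chosen diagonal of the quadrilateral, its other diagonal has variable $(1+z)/z'$.

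A cluster monomial of the old polygon becomes a Laurent polynomial $X(x,z)$, which is its old expansion with the side given the value $z$. For positive integers $\rho$ and $M$,
$$X(x,z)\Big(\frac{1+z}{z'}\Big)^{(\rho+1)M}$$
is a cluster monomial of the new polygon. Extract the coefficient of $z^M(z')^{-(\rho+1)M}$ and divide it by $\binom{(\rho+1)M}{M}$. As $M\to\infty$, the result tends coefficientwise to $X(x,1/\rho)$, because for each fixed integer $r$,
$$\binom{(\rho+1)M}{M-r}\Big/\binom{(\rho+1)M}{M}\longrightarrow\rho^{-r}.$$

An *ear* is a triangle containing two sides of the polygon. Gluing along a side of an ear preserves acyclicity. Taking $\rho=1$ and $M$ large therefore carries any strict failure of log-concavity or unimodality from an acyclic seed of rank $n$ to one of rank $n+2$. The ratios of the three coefficients change arbitrarily little. With Section 4.1, this proves the assertions about log-concavity.

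For unimodality, glue quadrilaterals to the sides $01$ and $34$ of the octagon. These sides lie in different ears, so the resulting seed of rank $9$ is acyclic. Apply the construction to both sides with $\rho=4$, and take $m=7$. By (4) with $\sigma=\tau=\tfrac14$, three consecutive coefficients approach the ratio $1:\tfrac34:1$. So unimodality fails for large $M$. Further gluings with $\rho=1$ reach all odd $n\ge9$. $\square$

## 5. Proof of Theorem 3

For even $n$, Theorem 1 forces a counterexample to surround a triangle. Our example does so.

Take a $12$-gon with vertices $P_i,E_i,Q_i,F_i$ for $i=1,2,3$, in this cyclic order. Read indices modulo $3$. Triangulate it by the nine diagonals
$$a_i=[P_iP_{i+1}],\qquad b_i=[P_iQ_i],\qquad c_i=[Q_iP_{i+1}].$$
Glue any triangulated $(n-7)$-gon to the side $E_1Q_1$. This gives a seed of type $A_n$ in which $z=[E_1Q_1]$ is an initial variable. Write $z_i=[E_iQ_i]$, so that $z_1=z$ and $z_2=z_3=1$.

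The sides of the hexagon $E_1F_1E_2F_2E_3F_3$ are noncrossing diagonals. Hence
$$Y=\prod_{i=1}^3[F_{i-1}E_i]\,[E_iF_i]^N$$
is a cluster monomial.

For vertices $V,U_0,\dots,U_r$ in cyclic order, the Ptolemy relation and induction on $r$ give
$$\frac{[U_0U_r]}{[VU_0][VU_r]}=\sum_{k=1}^r\frac{[U_{k-1}U_k]}{[VU_{k-1}][VU_k]}. \tag{5}$$
Put
$$s_i=\frac{c_i}{z_ia_i},\qquad t_i=\frac{b_i}{a_i},\qquad u_i=\frac{z_i(1+s_i)}{t_i},\qquad w_i=\frac{1+t_i}{z_is_i}.$$
Passing from $(a,b,c,z)$ to $(a,s,t,z)$ is an invertible monomial change of variables that keeps $z$. It therefore suffices to find the three coefficients in the new variables.

Write $\doteq$ for equality up to a Laurent monomial factor. Apply (5) to the triangles of the $12$-gon at $Q_i$, and then to those at $P_i$:
$$[E_iF_i]\doteq\frac1{z_ib_i}+\frac{a_i}{b_ic_i}+\frac1{c_i}\doteq1+s_i+t_i,$$
$$\begin{aligned}[F_{i-1}E_i]&=\frac{z_i}{b_i}+\frac{c_i}{a_ib_i}+\frac{a_{i+1}}{a_ia_{i-1}}+\frac{b_{i-1}}{a_{i-1}c_{i-1}}+\frac1{c_{i-1}}\\&=\frac{u_i}{a_i}+\frac{a_{i+1}}{a_ia_{i-1}}+\frac{w_{i-1}}{a_{i-1}}.\end{aligned}\tag{6}$$

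Multiply the three trinomials (6) and extract the coefficient of $(a_1a_2a_3)^{-1}$. Sort the contributions by the number of middle terms chosen.

- With no middle term, each $a_i$ must occur once. This gives $u_1u_2u_3+w_1w_2w_3$.
- With only the middle term of factor $i$, each other factor must supply $a_{i+1}^{-1}$. This gives $u_{i+1}w_{i+1}$.
- Two middle terms multiply to some $a_i^{-2}$, so choosing exactly two contributes nothing.
- All three middle terms contribute $1$.

The corresponding part of $Y$ is thus, up to a monomial factor,
$$\Big(w_1w_2w_3+1+\sum_{i=1}^3u_iw_i+u_1u_2u_3\Big)\prod_{i=1}^3(1+s_i+t_i)^N. \tag{7}$$
After multiplication by $(1+s_i+t_i)^N$, the expressions $1$, $u_i$, $w_i$, $u_iw_i$ have the following constant terms in $s_i,t_i$:
$$1,\qquad Nz_i,\qquad Nz_i^{-1},\qquad N(N-1)+2N+1=N^2+N+1.$$
So the constant term of (7) in all the $s_i$ and $t_i$ is
$$N^3z^{-1}+(3N^2+3N+4)+N^3z.\qquad\square$$

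## 6. Complement: averages of three points

Lemma 4 concerns pairs of points. For weighted contingency tables, and hence for integer flows, Barvinok [Bar, (2.3)] asked whether
$$f\Big(\sum_k\alpha_kb_k\Big)\ge\prod_kf(b_k)^{\alpha_k} \tag{8}$$
holds for every convex combination that is a lattice point. A positive answer would strengthen Theorem 1. We do not decide his question, but we show that its natural extension to totally unimodular systems is false.

**Proposition 5.** Inequality (8), with three equal weights, fails for the number of nonnegative integer solutions of $A\xi\le b$ for some totally unimodular matrix $A$.

*Proof.* Take variables $x,y$ and $u_r,v_r$ for $1\le r\le N$, subject to
$$x+y\le t,\quad u_r+v_r\le s,\quad x+u_r\le1,\quad y+v_r\le1,\quad x+y+u_r+v_r\ge s+t-1.$$
By Ghouila-Houri's criterion [S, Theorem 19.3], the matrix is totally unimodular if every set of columns can be signed so that each row sum lies in $\{0,\pm1\}$.

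Give $x,v_r$ the sign $+$ and $y,u_r$ the sign $-$. Only a four-term row can fail. It fails only when its selected columns are exactly $\{x,v_r\}$ or $\{y,u_r\}$. In that case reverse the sign of $v_r$ or $u_r$, respectively. Every other row containing that column has no other selected entry, so the criterion holds.

For $(t,s)=(0,1)$, $(0,2)$ and $(3,0)$, the numbers of solutions are $3^N$, $3^N$ and $1$. The average of these parameters is $(1,1)$. There, $(x,y)$ has three possible values, and each leaves two choices for every $(u_r,v_r)$. Thus (8) would say $27\cdot8^N\ge9^N$. This is false for $N=30$, since $(9/8)^6>2$. $\square$
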